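# A trace proof of the Denk–Hummel theorem on mixed-order systems in $L^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denk and Hummel proved that a dispersive mixed-order system with constant coefficients can be well-posed in a product of $L^p$-Sobolev spaces, $p\ne2$, only if its reduced order is one. If the imaginary eigenvalue is radial, the space dimension must also be one. We give a short proof of their full theorem. We test the trace of the propagator against one oscillating function and average in time. Every eigenvalue then contributes a positive amount, so no eigenvalue has to be separated from the others. The argument also applies to eigenvalues that are invisible in the principal symbol.

## 1. Introduction

### The theorem

Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Let $S^\mu$ be the class of smooth scalar or matrix functions $b$ on $\mathbb R^n$ with $|\partial^\alpha b(\xi)|\le C_\alpha\langle\xi\rangle^{\mu-|\alpha|}$ for all $\alpha$.

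Throughout, $a$ is an $N\times N$ matrix with entries $a_{jl}\in S^{\mu_{jl}}$, and $a(D)$ is the corresponding Fourier multiplier on tempered distributions. For $1<p<\infty$ and $s_1,\dots,s_N\in\mathbb R$, put
$$X_p=\prod_{j=1}^N H_p^{s_j}(\mathbb R^n),\qquad A_p=a(D),\qquad D(A_p)=\{u\in X_p: a(D)u\in X_p\}.$$
The Cauchy problem
$$u'=A_pu,\qquad u(0)=u_0 \tag{1}$$
is *well-posed* if every $u_0\in D(A_p)$ gives a unique solution $u\in C^1([0,\infty);X_p)$ with values in $D(A_p)$, and for each $T>0$ these solutions satisfy $\|u(t)\|\le C_T\|u_0\|$ on $[0,T]$.

Put $\Lambda=\operatorname{diag}(\langle\xi\rangle^{s_1},\dots,\langle\xi\rangle^{s_N})$ and $\tilde a=\Lambda a\Lambda^{-1}$. In Theorem 1 we assume that
$$\tilde a\in S^\mu,\qquad \tilde a(\xi)=a_0(\xi)+o(|\xi|^\mu)\quad(|\xi|\to\infty), \tag{2}$$
where $a_0$ is continuous on $\mathbb R^n\setminus\{0\}$ and positively homogeneous of degree $\mu$. This holds whenever the entries of $a$ are classical symbols. In that case $\mu$ is the largest order of an entry of $\tilde a$, and $a_0$ agrees with the principal symbol of $\tilde a$ for large $|\xi|$.

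**Theorem 1** (Denk–Hummel). *Assume (2).*

**(a)** *If $\mu\le0$, then (1) is well-posed for all $p\in(1,\infty)$.*

**(b)** *If $\mu>0$ and all eigenvalues of $a_0(\xi)$ have negative real part for large $|\xi|$, then (1) is well-posed for all $p\in(1,\infty)$.*

**(c)** *Let $\mu>0$. Suppose that $a_0(\xi)$ has an eigenvalue $\lambda(\xi)\in i\mathbb R\setminus\{0\}$ at every point of a truncated cone $\{r\eta:r>R,\ \eta\in V\}$, where $R>0$ and $V$ is a nonempty open subset of the unit sphere. If (1) is well-posed for some $p\neq2$, then $\mu=1$. If in addition $\lambda(\xi)$ depends only on $|\xi|$ in this cone, then $n=1$.*

This is the final theorem of Section 3 of [5] (Theorem 3.11 in the arXiv version dated January 30, 2018). It is stated there for classical symbols that are quasi-hyperbolic, meaning that the real parts of the eigenvalues of $a(\xi)$ are bounded above. We do not need to assume quasi-hyperbolicity.

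### Previous work

The obstruction in (c) goes back to Hörmander [7]. He showed that a real $C^2$ phase $\varphi$ is affine if the powers of $e^{i\varphi}$ are uniformly bounded $L^p$ multipliers for some $p\ne2$. Lebedev and Olevskii [8] extended this to $C^1$ phases.

Littman [9] treated the wave equation. Brenner treated symmetric hyperbolic systems [2] and then more general systems with imaginary eigenvalues [3]; see also [1, Chapter 8]. Guès and Rauch [6] gave a proof that a homogeneous first-order hyperbolic differential system has $L^p$-bounded solution operators, $p\ne2$, only if its coefficient matrices are simultaneously diagonalizable.

For Theorem 1 itself, the only proof I know is that of [5]. Part (b) is deduced there from Grubb's parameter-elliptic theory. For part (c), well-posedness is first characterized by multiplier bounds. Five further steps follow:

1. Transfer well-posedness to the principal symbol.
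2. Select smooth eigenvalues on an open set, by induction and a Baire argument.
3. Select a smooth eigenvector.
4. Reduce to a scalar local multiplier, by [2, Lemma 4].
5. Apply the rigidity theorem for multipliers with bounded powers, [2, Lemma 5].

### What is new

We replace these five steps by one direct estimate on $\operatorname{tr}e^{ta}$. It proves the following statement, in which (2) is not assumed.

**Theorem 2.** *Suppose that (1) is well-posed for some $p\neq2$ and some $s_1,\dots,s_N$. Let $\nu>0$ and $\xi_0,\zeta\in\mathbb R^n$, and let $\varphi$ be a smooth real function on an open interval $I$. Suppose that for every $y\in I$ there are eigenvalues $\lambda_k(y)$ of the matrices $a(k(\xi_0+y\zeta))$, $k\in\mathbb N$, such that*
$$k^{-\nu}\lambda_k(y)\longrightarrow i\varphi(y)\qquad(k\to\infty). \tag{3}$$
*Then $\varphi$ is affine.*

The functions $\lambda_k$ need not even be measurable. Their multiplicities may vary, and the other eigenvalues may have order higher than $\nu$.

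The proof uses only Plancherel's theorem, Hölder's inequality, one integration by parts and elementary measure theory. Theorem 1(c) follows by taking two lines: a ray and a tangent to the sphere. Theorem 2 also gives the $L^p$ ill-posedness results of [5] for the thermoelastic plate, for every choice of Sobolev exponents (Section 4). One of those results required a separate approximate diagonalization in [5].

To my knowledge, Theorem 2 and the use of the trace and positivity in place of eigenvectors are new. The other ingredients are classical. Rescaling is used in [2, 5, 7]. Step 1 below contains a simple case of de Leeuw's restriction theorem [4]. Step 2 contains van der Corput's lemma [10, Chapter VIII] and the usual interpolation between dispersion and $L^2$ conservation. The time average in Step 3 is the Abel mean familiar from ergodic theory. We prove these ingredients where they occur. Parts (a) and (b) follow from the standard resolvent argument, which we include in full and do not claim as new.

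### A normalization

The isomorphism $\Lambda(D):X_p\to L^p(\mathbb R^n;\mathbb C^N)$ carries $A_p$ to $\tilde a(D)$ with its maximal domain. The matrices $a(\xi)$ and $\tilde a(\xi)$ have the same eigenvalues. In proving both theorems we may therefore assume
$$X_p=L^p(\mathbb R^n;\mathbb C^N),\qquad a=\tilde a .$$
We write $\check F(x)=(2\pi)^{-n/2}\int e^{ix\cdot\xi}F(\xi)\,d\xi$ and $1/p+1/p'=1$.

## 2. Proof of Theorem 2

### Step 1. A consequence of well-posedness

For $F\in C_c^\infty(\mathbb R^n;\mathbb C^N)$, the function $u(t)=(e^{ta}F)^\vee$ is $C^1$ in $t$ with values in the Schwartz space, and it solves (1) with $u_0=\check F$. Hence there is $M\ge1$, independent of $F$, such that
$$\|(e^{ta}F)^\vee\|_p\le M\|\check F\|_p \tag{4}$$
for $0\le t\le1$. Iterating gives the same bound for all $t\geq 0$ with constant $M^{1+t}$. We replace $a$ by $a-\log M$, which does not affect (3) because $\nu>0$. Now (4) holds for all $t\ge0$.

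Let $m$ be any entry of $e^{ta}$, where $t\ge0$. We claim that for every affine map $L\xi=B\xi+\beta$ of $\mathbb R^n$, invertible or not, and all scalar $F,G\in C_c^\infty(\mathbb R^n)$,
$$\Big|\int m(L\xi)F(\xi)G(\xi)\,d\xi\Big|\le M\|\check F\|_p\|\check G\|_{p'}. \tag{5}$$

If $L$ is the identity, this follows from Plancherel's theorem, Hölder's inequality and (4). If $L$ is invertible, change variables and use
$$\|(F\circ L^{-1})^\vee\|_p=|\det B|^{1/p'}\|\check F\|_p,\qquad \|(G\circ L^{-1})^\vee\|_{p'}=|\det B|^{1/p}\|\check G\|_{p'}.$$
These two factors cancel the Jacobian $|\det B|^{-1}$. Finally, the left side of (5) is continuous in $L$, and the invertible maps are dense. This proves (5).

Taking $L$ constant and $F=G\not\equiv0$ real shows that $e^{ta(\xi)}$ is bounded for $t\ge0$. Therefore
$$\text{all eigenvalues of }a(\xi)\text{ have real part}\le0. \tag{6}$$

From now on we use only (3), (5) and (6). The left side of (5) is symmetric in $F$ and $G$, so we may assume $p<2<p'$.

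### Step 2. An oscillating test function

Suppose that $\varphi$ is not affine. Then $|\varphi''|\ge\kappa>0$ on some compact interval $J\subset I$ of positive length. Choose a real $\chi\in C_c^\infty(\mathbb R)$, supported in $J$, with $\int\chi^2=1$. Put
$$F(\xi)=\chi(\xi_1)\cdots\chi(\xi_n),\qquad G_t(\xi)=e^{-it\varphi(\xi_1)}F(\xi)\qquad(t>0).$$

We have $\|\check G_t\|_\infty\le Ct^{-1/2}$. To prove this, it suffices to bound $\int_Je^{i\psi}\chi\,dy$ uniformly in $x_1$, where $\psi(y)=x_1y-t\varphi(y)$. Since $|\psi''|\ge\kappa t$, the part of $J$ where $|\psi'|<\sqrt t$ is an interval of length at most $2/(\kappa\sqrt t)$. At most two intervals remain. On each of them $1/\psi'$ is monotone and bounded in modulus by $t^{-1/2}$, so $\chi/\psi'$ has supremum and total variation $O(t^{-1/2})$. Integrating $(e^{i\psi})'\cdot\chi/(i\psi')$ by parts gives the bound.

Since $\|\check G_t\|_2=1$, it follows that
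$$\|\check G_t\|_{p'}\le\|\check G_t\|_\infty^{1-2/p'}\le Ct^{-\delta},\qquad \delta=\tfrac12-\tfrac1{p'}\in(0,\tfrac12).$$

Apply (5) to $F$, $G_t$ and the diagonal entries of $e^{tk^{-\nu}a}$, with $L\xi=k(\xi_0+\xi_1\zeta)$. Sum over these entries, and write
$$b_k(y)=k^{-\nu}a\big(k(\xi_0+y\zeta)\big)-i\varphi(y).$$
The result is
$$\Big|\int_J\operatorname{tr}e^{tb_k(y)}\,\chi(y)^2\,dy\Big|\le Ct^{-\delta}\qquad(t>0,\ k\in\mathbb N), \tag{7}$$
where $C$ is independent of $t$ and $k$.

### Step 3. Averaging in time

Fix $\varepsilon>0$. For given $k$ and $y$, let $z_1,\dots,z_N$ be the eigenvalues of $b_k(y)$, counted with algebraic multiplicity. By (6), $\operatorname{Re}z_j\le0$. Thus $\operatorname{tr}e^{tb_k(y)}=\sum_je^{tz_j}$ has modulus at most $N$, and
$$h_k(y):=\operatorname{Re}\int_0^\infty\varepsilon e^{-\varepsilon t}\operatorname{tr}e^{tb_k(y)}\,dt=\sum_{j=1}^N\operatorname{Re}\frac{\varepsilon}{\varepsilon-z_j}.$$

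The integral shows that $h_k$ is continuous. **Every term of the sum is positive**, because $\operatorname{Re}(\varepsilon-z_j)>0$. By (3), the term belonging to the eigenvalue $k^{-\nu}\lambda_k(y)-i\varphi(y)$ tends to $1$. Hence $\liminf_k h_k(y)\ge1$ for every $y\in J$.

Fatou's lemma, Fubini's theorem and (7) now give
$$1\le\liminf_{k\to\infty}\int_Jh_k\chi^2\,dy\le C\int_0^\infty\varepsilon e^{-\varepsilon t}t^{-\delta}\,dt=C\,\Gamma(1-\delta)\,\varepsilon^\delta.$$
This is false for small $\varepsilon$. So $\varphi$ is affine. $\qquad\blacksquare$

## 3. Proof of Theorem 1

### Part (c)

By (2), $k^{-\mu}a(k\xi)\to a_0(\xi)$ for each $\xi\ne0$. If $z$ is an eigenvalue of $a_0(\xi)$, then $\det(z-k^{-\mu}a(k\xi))\to0$, so an eigenvalue of $k^{-\mu}a(k\xi)$ nearest to $z$ tends to $z$. Consequently (3) holds with $\nu=\mu$ whenever $\xi_0+y\zeta\ne0$ and $i\varphi(y)$ is an eigenvalue of $a_0(\xi_0+y\zeta)$.

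Fix $r>R$ and $\eta\in V$, and write $r^{-\mu}\lambda(r\eta)=ic$ with $c\in\mathbb R\setminus\{0\}$. By homogeneity, $a_0(y\eta)$ has the eigenvalue $icy^\mu$ for all $y>0$. Theorem 2 says that $cy^\mu$ is affine. Since $\mu>0$, we get $\mu=1$.

Now suppose also that $\lambda$ depends only on $|\xi|$. Then $ic$ is an eigenvalue of $a_0$ at every point of $V$. If $n\ge2$, choose a unit vector $\zeta\perp\eta$. For small $|y|$ the direction of $\eta+y\zeta$ lies in $V$, so $a_0(\eta+y\zeta)$ has the eigenvalue $ic\sqrt{1+y^2}$. The function $c\sqrt{1+y^2}$ is not affine, which contradicts Theorem 2. Hence $n=1$. $\qquad\blacksquare$

### Parts (a) and (b)

We use two textbook facts.

* **Mikhlin's theorem** [1, Theorem E.3]. If $b$ is smooth and $|\partial^\alpha b(\xi)|\le K\langle\xi\rangle^{-|\alpha|}$ for $|\alpha|\le n+1$, then $\|b(D)\|_{L^p\to L^p}\le C_{n,p}K$ for $1<p<\infty$. We apply it to matrices entry by entry.
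* **Generation of holomorphic semigroups** [1, Sections 3.1 and 3.7]. Let $A$ be densely defined. If $(z-A)^{-1}$ exists and has norm at most $C/|z|$ on a half-plane $\operatorname{Re}z\ge\omega>0$, then $A$ generates a holomorphic $C_0$-semigroup. In particular, its Cauchy problem is well-posed.

In case (a), $A_p$ is bounded by Mikhlin's theorem, so (1) is well-posed.

In case (b), extend $a_0$ continuously by $a_0(0)=0$. The matrix $z-a_0(\xi)$ is invertible on the compact set $\{\operatorname{Re}z\ge0,\ |z|+|\xi|^\mu=1\}$. By homogeneity, there is $\kappa>0$ such that
$$|(z-a_0(\xi))v|\ge2\kappa(|z|+|\xi|^\mu)|v|\qquad(\operatorname{Re}z\ge0,\ \xi\in\mathbb R^n,\ v\in\mathbb C^N).$$
By (2), there is $\omega\ge1$ with $|a(\xi)-a_0(\xi)|\le\kappa(\omega+|\xi|^\mu)$ for all $\xi$, in the operator norm. So for $\operatorname{Re}z\ge\omega$ the matrix $Q_z=(z-a)^{-1}$ exists, and
$$|Q_z(\xi)|\le\kappa^{-1}(|z|+|\xi|^\mu)^{-1}.$$
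In particular, $|Q_z|\le C/|z|$ and $|Q_z\,\partial^\beta a|\le C_\beta\langle\xi\rangle^{-|\beta|}$, uniformly in these $z$.

Since $\partial_jQ_z=Q_z(\partial_ja)Q_z$, each $\partial^\alpha Q_z$ is a finite sum of products
$$(Q_z\partial^{\beta_1}a)\cdots(Q_z\partial^{\beta_l}a)\,Q_z,\qquad\beta_1+\dots+\beta_l=\alpha.$$
Hence $|\partial^\alpha Q_z|\le C_\alpha|z|^{-1}\langle\xi\rangle^{-|\alpha|}$, and Mikhlin's theorem gives $\|Q_z(D)\|_{L^p\to L^p}\le C/|z|$.

On tempered distributions, $Q_z(D)$ is the two-sided inverse of $z-a(D)$. It maps $L^p$ into $D(A_p)$, because $a(D)Q_z(D)f=zQ_z(D)f-f$. Thus $Q_z(D)=(z-A_p)^{-1}$. The domain of $A_p$ contains the Schwartz space and is therefore dense. The generation criterion completes the proof. $\qquad\blacksquare$

## 4. The thermoelastic plate

This section is an application and is not needed for Theorem 1. For $\gamma,\tau\ge0$, consider
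$$(1-\gamma\Delta)u_{tt}+\Delta^2u+\Delta\theta=0,\qquad\theta_t+\operatorname{div}q-\Delta u_t=0,\qquad\tau q_t+q+\nabla\theta=0 .$$
As in [5], invert $1-\gamma\Delta$ and write the system in the form (1). The unknown is $(u,u_t,\theta,q)$ if $\tau>0$, and $(u,u_t,\theta)$ if $\tau=0$.

**Corollary 3.** *Let $p\ne2$. Suppose that either $\gamma>0$ and $n\ge2$, or $\gamma=0<\tau$. Then the system is not well-posed in $X_p$ for any choice of the exponents $s_j$.*

*Proof.* Let $r=|\xi|>0$. Insert a plane wave proportional to $e^{\lambda t+ix\cdot\xi}$, with $q$ parallel to $\xi$. This shows that $\lambda$ is an eigenvalue of $a(\xi)$ whenever it is a zero of
$$
\begin{aligned}
P_r(\lambda)&=\det\begin{pmatrix}(1+\gamma r^2)\lambda^2+r^4&-r^2&0\\ r^2\lambda&\lambda&ir\\0&ir&1+\tau\lambda\end{pmatrix}\\
&=\big((1+\gamma r^2)\lambda^2+r^4\big)(\tau\lambda^2+\lambda+r^2)+r^4(\tau\lambda^2+\lambda).
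\end{aligned}
$$

Let $\gamma>0$ and $n\ge2$. As $r\to\infty$, locally uniformly in $z$,
$$r^{-6}P_r(rz)\to(\gamma z^2+1)(\tau z^2+1)+\tau z^2.$$
The limit is real on the imaginary axis. It equals $1$ at $z=0$ and $-\tau/\gamma\le0$ at $z=i/\sqrt\gamma$, so it has a zero $ic$ with $c>0$. By Hurwitz's theorem, $P_r$ has a zero $\lambda(r)$ with $\lambda(r)/r\to ic$. For orthonormal $\xi_0,\zeta$, condition (3) then holds with $\nu=1$ and $\varphi(y)=c\sqrt{1+y^2}$.

Let $\gamma=0<\tau$. Then $r^{-8}P_r(r^2z)\to\tau z^2(z^2+2)$, so $P_r$ has a zero with $\lambda(r)/r^2\to i\sqrt2$. For $\xi_0=0$ and $|\zeta|=1$, condition (3) holds on $(0,\infty)$ with $\nu=2$ and $\varphi(y)=\sqrt2\,y^2$.

In both cases $\varphi$ is not affine, so Theorem 2 rules out well-posedness. $\qquad\blacksquare$

For the natural Sobolev exponents, these are the $L^p$ ill-posedness assertions of [5, Theorems 4.3–4.5]. When $\tau=0<\gamma$, the principal symbol has order two and no nonzero imaginary eigenvalue, so Theorem 1(c) does not apply. Denk and Hummel handle this case by separating the heat mode from the wave modes. In Step 3 above, the heat mode only adds a positive term to $h_k$ and can be discarded.
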